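\documentclass[leqno,11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
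\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Geometric stability conditions on hereditarily irregular varieties]{Geometric stability conditions on hereditarily irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Li and Zhao proved that numerical stability conditions on a smooth complex projective variety with finite Albanese morphism are geometric. We extend this to all locally finite stability conditions, numerical or not and with or without the support property. The variety may be any connected projective scheme over an algebraically closed field which receives no non-constant morphism from a connected projective scheme with vanishing first \'etale cohomology. In every positive characteristic and every dimension at least two, we obtain smooth projective varieties with trivial Albanese variety on which all stability conditions are geometric. Over $\C$, we show that our hypothesis is necessary and sufficient for skyscraper sheaves to be semistable for all slicings on all schemes finite over the given one.
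\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a connected projective scheme over an algebraically closed field $k$, and write $\Db(X)$ for the bounded derived category of $\Coh(X)$. A stability condition on $\Db(X)$ in the sense of Bridgeland \cite{Bri07} is \emph{geometric} if the skyscraper sheaves $\cO_x$ are stable and their phase does not depend on $x$. We study the problem of deciding, from the geometry of $X$, that there are no other stability conditions.

Suppose that $X$ is a smooth complex variety, and consider numerical stability conditions with the support property. All of them are known to be geometric in the following cases:
\begin{itemize}
\item curves of positive genus, see \cite{Bri07,Mac};
\item varieties with finite Albanese morphism, by Fu, Li and Zhao \cite[Theorem 1.1]{FLZ};
\item smooth fibrations in curves of positive genus over such varieties, and surfaces fibered in integral curves of arithmetic genus one over a curve of positive genus, by Dutta and Vilches \cite[Theorems B and C]{DV} (for the full support property).
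\end{itemize}
The last item includes the bielliptic surfaces, and so gives a negative answer to \cite[Question 4.11]{FLZ}, which asked whether finiteness of the Albanese morphism is necessary. For free quotients of varieties with finite Albanese morphism, Dell \cite{Del} and Dell, Heng and Licata \cite{DHL} found connected components of the stability manifold that consist of geometric stability conditions. All varieties in the list above have a non-trivial Albanese variety.

In this paper, we replace the condition on the Albanese morphism by a weaker topological one, and we remove the assumptions on the central charge, the singularities and the characteristic. Fix a prime $\ell$ which is invertible in $k$. Cohomology with constant coefficients is \'etale cohomology.

\begin{Def}\label{def:hi}
A connected projective scheme $W$ is \emph{$1$-acyclic} if $H^1(W,\Z_\ell)=0$ and, when $k$ has characteristic $p>0$, also $H^1(W,\Z/p)=0$. A projective scheme $X$ is \emph{hereditarily irregular} if every morphism from a $1$-acyclic scheme to $X$ is constant, in the sense that its image is a point.
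\end{Def}

Over $\C$, being $1$-acyclic means that $b_1(W)=0$. As in \cite{FLZ}, we use the name \emph{pre-stability condition} for the original notion of \cite{Bri07}, where the central charge is an arbitrary homomorphism on the Grothendieck group and no support property is imposed.

\begin{Thm}[Corollary \ref{cor:main}]\label{thm:main-1}
Let $X$ be a connected, hereditarily irregular projective scheme over $k$, and let $\sigma$ be a pre-stability condition on $\Db(X)$. Then all skyscraper sheaves are $\sigma$-semistable of the same phase. If $\sigma$ is locally finite, then it is geometric.
\end{Thm}

Local finiteness cannot be dropped from the last assertion, even on an elliptic curve (Remark \ref{rem:lf}). Varieties with finite Albanese morphism are hereditarily irregular, and so are curves without rational components. The property passes from the base and the fibers of an arbitrary morphism to its source. Hence Theorem \ref{thm:main-1} contains \cite[Theorem 1.1]{FLZ} and \cite[Theorem B]{DV}. It also applies to every aspherical complex projective variety with locally indicable fundamental group; see Proposition \ref{prop:examples}.

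Fu, Li and Zhao single out the case of trivial Albanese morphism in their question. In positive characteristic, Theorem \ref{thm:main-1} answers it in the negative.

\begin{Thm}[Corollary \ref{cor:charp}]\label{thm:main-2}
Assume that $k$ has characteristic $p>0$, and let $n\geq 2$. There is a smooth projective variety $X$ of dimension $n$ with ample canonical bundle and $\Alb(X)=0$, such that every locally finite pre-stability condition on $\Db(X)$ is geometric.
\end{Thm}

For the existence of stability conditions, see \cite{Kos} for surfaces in positive characteristic and \cite{Li,LLL} for higher dimension.

Our proof that skyscraper sheaves are semistable uses only the slicing of $\sigma$. For this stronger statement, the hypothesis is optimal over $\C$ in the following sense.

\begin{Thm}[Section \ref{sec:necessity}]\label{thm:main-3}
For a complex projective scheme $X$, the following are equivalent.
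\begin{enumerate}
\item $X$ is hereditarily irregular.
\item For every finite morphism $Y\to X$, all skyscraper sheaves on $Y$ are semistable for every slicing on $\Db(Y)$.
\item For every morphism $Y\to X$ from a projective scheme and every slicing on $\Db(Y)$, the Harder--Narasimhan factors of an object supported on a fiber are supported on that fiber.
\end{enumerate}
If $X$ is smooth, it is enough to test \textup{(c)} on smooth $Y$.
\end{Thm}

The implication from (a) to (c) holds over any $k$. It extends the restriction theorem of Li, Macr\`i, Perry, Stellari and Zhao \cite[Proposition 3.1]{LMPSZ} for morphisms to abelian varieties. At a general point there is also an exact criterion that involves only $X$.

\begin{Thm}[Section \ref{sec:general}]\label{thm:main-4}
Let $X$ be a connected smooth complex projective variety. There is a dense open subset $U\subset X$ for which exactly one of the following holds.
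\begin{enumerate}
\item Every $x\in U$ lies on a smooth connected closed subvariety $F$ with $\dim F>0$ and $H^1(F,\cO_F)=0$. For every $x\in U$, there is a slicing for which $\cO_x$ is not semistable.
\item No such subvariety meets $U$. The sheaves $\cO_x$ with $x\in U$ are semistable for every slicing, and stable of the same phase for every locally finite pre-stability condition.
\end{enumerate}
\end{Thm}

The slicings constructed for the converse statements come from bounded t-structures, and we do not claim that they admit central charges. In particular, we do not decide whether a smooth complex projective variety of positive dimension and irregularity zero can have only geometric stability conditions; see Section \ref{sec:questions}.

\subsection*{Sketch of the proof}
As in the work of Gorodentsev, Kuleshov and Rudakov on curves \cite{GKR}, we study triangles $A\to\cO_x\to B$ with $\Hom(A,B[i])=0$ for $i\leq 0$. The idea of twisting the factors of $\cO_x$ by line bundles comes from \cite{FLZ}. There it rests on a theorem of Polishchuk \cite[Corollary 3.5.2]{Pol}, which requires finiteness assumptions on $\sigma$. We instead work on the formal neighbourhood of the support $S$ of $A$, and do not use that theorem.

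If $S$ is not $1$-acyclic, we show that the triangle is a direct image from a non-trivial cyclic \'etale cover of this neighbourhood. For covers of $\ell$-power degree this follows from semicontinuity, in the way Kawatani and Okawa \cite{KO} prove the rigidity of semiorthogonal decompositions; see also \cite{Pir}. For covers of degree $p$ in characteristic $p$ there is a different reason: the direct image of the structure sheaf is an iterated extension of trivial line bundles. This is why the Albanese variety may vanish in Theorem \ref{thm:main-2}. We then pass to the support of the lifted triangle and repeat, following the tower arguments of Papakyriakopoulos \cite{Pap} and Howie \cite{How} in topology. The tower is finite by Noetherianity, and its top is $1$-acyclic.

Equality of phases is proved by a growth estimate for line bundles on a curve. For the converse statements we tilt $\Coh(Y)$ twice.

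\section{Geometric stability conditions}

\subsection{Generalities on stability conditions}
Schemes are over $k$ and points are closed. A \emph{slicing} $\cP$ on $\Db(X)$ consists of full additive subcategories $\cP(\phi)$, for $\phi\in\R$, with three properties. First, $\cP(\phi+1)=\cP(\phi)[1]$. Second, $\Hom(\cP(\phi),\cP(\phi'))=0$ for $\phi>\phi'$. Third, each object has a finite filtration whose factors, its \emph{HN factors}, lie in subcategories $\cP(\phi)$ with strictly decreasing $\phi$. The non-zero objects of $\cP(\phi)$ are the \emph{semistable} objects of phase $\phi$. For each $t\in\R$, the extension closure $\cP((t,t+1])$ is the heart of a bounded t-structure. Conversely, the heart $\cA$ of a bounded t-structure gives a slicing with $\cP(j)=\cA[j]$ for $j\in\Z$ and no other phases.

A \emph{pre-stability condition} $\sigma=(\cP,Z)$ is a slicing together with a homomorphism $Z\colon \mathrm{K}(\Db(X))\to\C$ such that $Z(E)\in\R_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$. Each $\cP(\phi)$ is then abelian \cite[Lemma 5.2]{Bri07}, and its simple objects are called \emph{stable}. If $\sigma$ is \emph{locally finite} \cite[Definition 5.7]{Bri07}, then each $\cP(\phi)$ has finite length; this is the only consequence of local finiteness that we use. The support property, with respect to any lattice, implies local finiteness.

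\subsection{Phases of skyscraper sheaves}
The following extends \cite[Proposition 2.9]{FLZ}, where $\sigma$ is numerical and all skyscraper sheaves are assumed to be stable. The function $h$ in the proof is an elementary substitute for the mass, whose subadditivity is proved in \cite{Ike}.

\begin{Prop}\label{prop:phase}
Let $x,y$ be points of the same irreducible component of a projective scheme $X$, and let $\sigma=(\cP,Z)$ be a pre-stability condition on $\Db(X)$. If $\cO_x$ and $\cO_y$ are semistable, then they have the same phase.
\end{Prop}

\begin{proof}
Assume that $x\neq y$. Let $\nu\colon C\to X$ be the normalization of an irreducible curve through $x$ and $y$, let $g$ be its genus, and choose points $a,b\in C$ over $x,y$. Fix $t\in\R$, put $\cA=\cP((t,t+1])$, and define
\[
h(E):=\operatorname{Im}\bigl(e^{-i\pi t}Z(\cH^0_\cA(\nu_*E))\bigr)\qquad\text{for }E\in\Db(C).
\]
The function $\operatorname{Im}(e^{-i\pi t}Z)$ is additive and non-negative on $\cA$. Hence $h$ is non-negative and additive on direct sums, and $h(E_2)\leq h(E_1)+h(E_3)$ for every distinguished triangle $E_1\to E_2\to E_3$. The sheaf $\nu_*\cO_{na}$ is an iterated extension of $n$ copies of $\cO_x$, so it is semistable of the same phase as $\cO_x$. Thus $h(\cO_{na})=nh(\cO_a)$, and likewise for $b$.

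We claim that $h(\cO_D[-1])$ is bounded as $D$ runs through the effective divisors of degree $g$. Fix a line bundle $N$ of degree $-3g$. Then $N^{-1}(-D)$ has degree $2g$, so it is generated by two sections. They give a morphism $N^{\oplus 2}\to\cO_C$ with cokernel $\cO_D$. A complex on a smooth curve is the sum of its shifted cohomology sheaves, so $\cO_D$ is a direct summand of the cone of this morphism. Therefore
\[
h(\cO_D[-1])\leq h(\cO_C[-1])+2h(N),
\]
which proves the claim.

By Riemann--Roch, for each $n\geq1$ the divisor $(n+g)b-na$ is linearly equivalent to an effective divisor $D_n$ of degree $g$. We obtain three distinguished triangles
\begin{gather*}
\cO_C(na)\to\cO_{na}\to\cO_C[1],\qquad
\cO_{D_n}[-1]\to\cO_C(na)\to\cO_C((n+g)b),\\
\cO_C\to\cO_C((n+g)b)\to\cO_{(n+g)b}.
\end{gather*}
They give $nh(\cO_a)\leq (n+g)h(\cO_b)+c$ with $c$ independent of $n$. Hence $h(\cO_a)\leq h(\cO_b)$.

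Now $h(\cO_a)>0$ exactly when $\phi(\cO_x)-1<t<\phi(\cO_x)$, and similarly for $b$. As $t$ was arbitrary, the interval $(\phi(\cO_x)-1,\phi(\cO_x))$ is contained in $(\phi(\cO_y)-1,\phi(\cO_y))$. The two phases are therefore equal.
\end{proof}

\subsection{Orthogonal triangles}
We write $\Hom^{\leq0}(A,B):=\bigoplus_{i\leq 0}\Hom(A,B[i])$.

\begin{Def}
A distinguished triangle $A\to E\to B$ is \emph{orthogonal} if $\Hom^{\leq 0}(A,B)=0$. It is \emph{trivial} if $A=0$ or $B=0$.
\end{Def}

Cutting an HN filtration at any phase gives an orthogonal triangle.

\begin{Lem}[{\cite[Proposition 1.1.9]{BBD}}]\label{lem:unique}
Let $A_j\to E_j\to B_j$, for $j=1,2$, be distinguished triangles in a triangulated category. If $\Hom^{\leq 0}(A_1,B_2)=0$, then every morphism $E_1\to E_2$ extends uniquely to a morphism of triangles. In particular, if $\Hom^{\leq 0}(A_i,B_j)=0$ for all $i,j$, then every isomorphism $E_1\to E_2$ extends to an isomorphism of triangles.
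\end{Lem}

The next lemma is a variant of Bayer's argument in \cite[Lemma 2.14]{FLZ}.

\begin{Lem}\label{lem:punctual}
An orthogonal triangle $A\to\cO_x\to B$ in $\Db(X)$ with $\Supp A\subset\{x\}$ is trivial.
\end{Lem}

\begin{proof}
Suppose that $A$ and $B$ are non-zero. Both are supported at $x$. Let $a$ be the top cohomological degree of $A$, and $b$ the bottom cohomological degree of $B$. Then
\[
\Hom(A,B[b-a])=\Hom(\cH^a(A),\cH^b(B))\neq0,
\]
since $\cO_x$ is a quotient of the first sheaf and a subsheaf of the second. Hence $b>a$. The long exact sequence now shows that $\cH^a(A)\to\cH^a(\cO_x)$ is injective and $\cH^b(\cO_x)\to\cH^b(B)$ is surjective. So $a=b=0$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:stable}
Suppose that every orthogonal triangle $A\to\cO_x\to B$ in $\Db(X)$ is trivial. Then $\cO_x$ is semistable for every slicing, and stable for every locally finite pre-stability condition.
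\end{Lem}

\begin{proof}
The first assertion is clear. For the second, let $\cO_x\in\cP(\phi)$ and choose a simple subobject $Q\subset\cO_x$ in $\cP(\phi)$. Let $A\subset \cO_x$ be the largest subobject all of whose Jordan--H\"older factors are isomorphic to $Q$, and let $B$ be the quotient. Then $\Hom(A,B)=0$ by maximality, so the triangle $A\to\cO_x\to B$ is orthogonal. Hence $B=0$, and $Q$ is also a quotient of $\cO_x$. The composition $\cO_x\twoheadrightarrow Q\hookrightarrow\cO_x$ is non-zero, hence invertible. Thus $\cO_x\cong Q$.
\end{proof}

\section{Supports of Harder--Narasimhan factors}

In this section, $\Lambda$ stands for $\Z_\ell$ in characteristic zero, and for either of $\Z_\ell$ and $\Z/p$ in characteristic $p$. For a connected scheme $W$, the group $H^1(W,\Lambda)$ consists of the continuous homomorphisms from $\pi_1^{\text{\'et}}(W)$ to $\Lambda$. Pullback on $H^1(-,\Lambda)$ along a proper surjection with connected fibers is injective. By Stein factorization, it is therefore enough to consider finite morphisms in Definition \ref{def:hi}. Closed subsets carry their reduced scheme structure.

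Our main technical result has no hypothesis on the ambient scheme.

\begin{Thm}\label{thm:tower}
Let $Y$ be a projective scheme, let $A\to E\to B$ be an orthogonal triangle in $\Db(Y)$, and let $T\subset Y$ be a non-empty connected closed subset containing $\Supp E$. Then there are a connected projective scheme $W$, a finite morphism $W\to Y$ with image $T\cup\Supp A$, and a closed subscheme $T'\subset W$ mapping isomorphically onto $T$, such that
\[
H^1(W,\Lambda)\longrightarrow H^1(T',\Lambda)
\]
is injective for each choice of $\Lambda$.
\end{Thm}

The proof is given at the end of Section \ref{sec:lifting}.

\subsection{Formal neighbourhoods}
An \'etale cover of a closed subset of $Y$ need not extend to a Zariski neighbourhood, so we use formal schemes. Throughout, $M$ denotes a Noetherian formal scheme whose subschemes of definition $M_n$ are projective over $k$. Let $\D(M)$ be the full subcategory of the derived category of $\cO_M$-modules formed by the bounded complexes whose cohomology sheaves are coherent and annihilated by an ideal of definition. Idempotents split in $\D(M)$, because they split in the ambient category. If $M$ is a projective scheme, then $\D(M)\simeq\Db(M)$. We use the following standard facts.

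\begin{itemize}
\item[(F1)] Let $\kappa\colon\widehat M\to M$ be the completion along a closed subset $S$. Then $\kappa^*$ and $\kappa_*$ identify $\D(\widehat M)$ with the subcategory of $\D(M)$ of objects supported on $S$. Indeed, both functors are exact, and the unit and counit are isomorphisms on the cohomology sheaves in question.

\item[(F2)] Every object of $\D(M)$ is the direct image of an object of $\Db(M_n)$ for some $n$. Indeed, by \cite[Proposition 5.3.1]{AJL}, a bounded complex with quasi-coherent torsion cohomology is represented by a complex of quasi-coherent torsion sheaves, which we may truncate to be bounded. Such sheaves are filtered unions of coherent subsheaves, so there is a quasi-isomorphic coherent subcomplex.

\item[(F3)] Let $G$ be a finite group. By the invariance of the \'etale site under thickenings, $G$-torsors on $M_{\mathrm{red}}$ and their trivializations extend uniquely to $M$. For a $G$-torsor $\pi\colon M'\to M$, the sheaf $\cR:=\pi_*\cO_{M'}$ is locally free, and
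\[
\cR^\vee\cong\cR,\qquad \cR\otimes\cR\cong\cR^{\oplus|G|},\qquad \pi_*\pi^*A\cong A\otimes\cR\quad\text{for }A\in\D(M).
\]
Here the derived direct image $\pi_*\colon\D(M')\to\D(M)$ is t-exact and right adjoint to $\pi^*$.
\end{itemize}

For the next three lemmas, fix an orthogonal triangle $A\to E\to B$ in $\D(M)$ and a non-empty connected closed subset $T\supset\Supp E$. Put $S:=T\cup\Supp A$. This set also contains $\Supp B$.

\begin{Lem}\label{lem:connected}
The set $S$ is connected.
\end{Lem}

\begin{proof}
Write $S=S_1\sqcup S_2$ with $S_1,S_2$ closed and $T\subset S_1$. Then $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$ accordingly. As $E$ vanishes near $S_2$, we have $B_2[-1]\cong A_2$. Orthogonality gives $\Hom(A_2,A_2)=0$, so $S_2$ is empty.
\end{proof}

\subsection{Lifting to cyclic covers}\label{sec:lifting}

\begin{Lem}\label{lem:lift}
Let $\pi\colon M'\to M$ be a torsor under a finite group, with a section over $T$ whose image is $T'$. Assume that
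\begin{equation}\label{eq:vanish}
\Hom^{\leq0}(A,B\otimes\pi_*\cO_{M'})=0.
\end{equation}
Then $A\to E\to B$ is isomorphic to the direct image of an orthogonal triangle $A'\to E'\to B'$ in $\D(M')$ with $\Supp E'\subset T'$.
\end{Lem}

\begin{proof}
By adjunction and \eqref{eq:vanish}, the triangle $\pi^*A\to\pi^*E\to\pi^*B$ is orthogonal. The subset $T'$ is a connected component of $\pi^{-1}(T)$. Let $E'$ be the direct summand of $\pi^*E$ supported on it. The torsor is trivial over the completion along $T$, so $\pi_*E'\cong E$.

By Lemma \ref{lem:unique}, the projector of $\pi^*E$ onto $E'$ extends uniquely to an endomorphism of the triangle. This endomorphism is idempotent by uniqueness. Its image $A'\to E'\to B'$ is a direct summand of an orthogonal distinguished triangle, so it is distinguished and orthogonal.

The objects $\pi_*A'$ and $\pi_*B'$ are direct summands of $A\otimes\cR$ and $B\otimes\cR$, respectively. So (F3) and \eqref{eq:vanish} give
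\[
\Hom^{\leq 0}(A\oplus\pi_*A',\,B\oplus\pi_*B')=0.
\]
By Lemma \ref{lem:unique} again, the isomorphism $\pi_*E'\cong E$ extends to an isomorphism of triangles.
\end{proof}

\begin{Lem}\label{lem:cover}
Assume that $M_{\mathrm{red}}=S$ and that $H^1(S,\Lambda)\to H^1(T,\Lambda)$ is not injective. Then there is a torsor $\pi\colon M'\to M$ under a finite cyclic group which has a section over $T$, has no section over $S$, and satisfies \eqref{eq:vanish}.
\end{Lem}

\begin{proof}
Suppose first that $\Lambda=\Z/p$. Let $\pi$ be the torsor given by a non-zero class in the kernel. The bundle $\pi_*\cO_{M'}$ is associated with the regular representation $k[\Z/p]\cong k[u]/(u^p)$, which is an iterated extension of trivial representations. Hence $B\otimes\pi_*\cO_{M'}$ is an iterated extension of copies of $B$, and \eqref{eq:vanish} follows.

Suppose now that $\Lambda=\Z_\ell$. Dividing a non-zero class in the kernel by a power of $\ell$, we get a surjection $\xi\colon\pi_1^{\text{\'et}}(S)\to\Z_\ell$ which kills the image of $\pi_1^{\text{\'et}}(T)$. Let $\Gamma\cong\Q_\ell/\Z_\ell$ be the group of continuous characters $\Z_\ell\to k^\times$, where $k^\times$ is discrete. By (F3), each $\gamma\in\Gamma$ defines a line bundle $L_\gamma$ on $M$, and $\gamma\mapsto L_\gamma$ is a homomorphism. The bundle $L_\gamma$ is trivial on the completion along $T$, so
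\begin{equation}\label{eq:E}
E\otimes L_\gamma\cong E.
\end{equation}
Since $H^0(S,\cO_S^\times)=k^\times$ is divisible, the Kummer sequence shows that $L_\gamma|_S$ is non-trivial for $\gamma\neq0$.

The complex $R\mathcal{H}om(A,B)$ is bounded below, and each of its cohomology sheaves is coherent and annihilated by an ideal of definition. By (F2), its truncation $\tau_{\leq0}R\mathcal{H}om(A,B)$ is the direct image of some $K\in\Db(M_n)$. Thus
\[
\Hom(A,B\otimes L_\gamma[i])=H^i(M_n,K\otimes L_\gamma)\qquad\text{for } i\leq0.
\]
Consider the subset
\[
\Omega:=\{L\in\Pic(M_n)\mid H^i(M_n,K\otimes L)=H^i(M_n,K\otimes L^{-1})=0\text{ for all }i\leq 0\}
\]
of the Picard scheme. It contains the origin, and it is open by semicontinuity. The group $\Gamma$ embeds into $\Pic^\tau(M_n)$, which is of finite type \cite[Sections 9.4 and 9.6]{Kle}. The Zariski closure of the infinite group $\Gamma$ is therefore an algebraic group of positive dimension. It has no isolated points, so $\Omega$ contains $L_\gamma|_{M_n}$ for some $\gamma\neq0$.

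For this $\gamma$ we have
\[
\Hom^{\leq0}(A,B\otimes L_\gamma)=\Hom^{\leq 0}(A\otimes L_\gamma,B)=0.
\]
Apply Lemma \ref{lem:unique} to our triangle and its twist by $L_\gamma$. By \eqref{eq:E} we get $B\otimes L_\gamma\cong B$. Let $N$ be the order of $\gamma$, and let $\pi$ be the $\Z/N$-torsor given by $\xi$ modulo $N$. It is trivial over $T$ and non-trivial over $S$. Finally $\pi_*\cO_{M'}=\bigoplus_{j=0}^{N-1}L_\gamma^{\otimes j}$, so $B\otimes\pi_*\cO_{M'}\cong B^{\oplus N}$ and \eqref{eq:vanish} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
We construct formal schemes $M^r$, orthogonal triangles $A_r\to E_r\to B_r$ in $\D(M^r)$, and connected closed subsets $T_r\supset\Supp E_r$, such that
\[
S_r:=M^r_{\mathrm{red}}=T_r\cup\Supp A_r.
\]
For $r=0$, take $T_0=T$, complete $Y$ along $T\cup\Supp A$, and use (F1). Each $S_r$ will be connected by Lemma \ref{lem:connected}.

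If $H^1(S_r,\Lambda)\to H^1(T_r,\Lambda)$ is injective for each $\Lambda$, we stop. Otherwise, take the torsor $\pi_r$ over $M^r$ given by Lemma \ref{lem:cover}, and let $T_{r+1}$ be the image of a section over $T_r$. Let $A_{r+1}\to E_{r+1}\to B_{r+1}$ be the triangle given by Lemma \ref{lem:lift}, and let $M^{r+1}$ be the completion of the torsor along $T_{r+1}\cup\Supp A_{r+1}$. The morphism $S_{r+1}\to S_r$ is finite and maps $T_{r+1}$ isomorphically onto $T_r$. It is surjective because $\pi_{r*}A_{r+1}\cong A_r$. So if the process stops at step $r$, then $W=S_r$ and $T'=T_r$ have the required properties.

Suppose that it never stops. Put
\[
F_r:=\cO_{T_r}\oplus\bigoplus_i\cH^i(A_r),
\]
so that $\pi_{r*}F_{r+1}\cong F_r$. The annihilator of $F_r$ defines a projective scheme $W_r\subset M^r$ with reduction $S_r$, and $\pi_r$ induces a finite morphism $W_{r+1}\to W_r$. The sheaf $\cO_{W_r}$ acts faithfully on $F_r$. Pushing forward to $W_0$, we therefore get an increasing chain of coherent subalgebras
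\[
\cO_{W_0}\subset\cO_{W_1}\subset\cO_{W_2}\subset\dots\subset\mathcal{E}nd_{\cO_{W_0}}(F_0).
\]
The chain is stationary, so $W_{r+1}\to W_r$ is an isomorphism for some $r$. Its inverse gives a section of $\pi_r$ over $S_r$, contrary to the choice of $\pi_r$.
\end{proof}

\subsection{Stability of skyscraper sheaves}

\begin{Thm}\label{thm:point}
Let $x$ be a point of a projective scheme $X$. Assume that every morphism from a $1$-acyclic scheme to $X$ whose image contains $x$ is constant. Then $\cO_x$ is semistable for every slicing, and stable for every locally finite pre-stability condition.
\end{Thm}

\begin{proof}
Apply Theorem \ref{thm:tower} to an orthogonal triangle $A\to\cO_x\to B$, with $T=\{x\}$. The resulting scheme $W$ is $1$-acyclic, so its image $\{x\}\cup\Supp A$ is a point. The triangle is trivial by Lemma \ref{lem:punctual}, and Lemma \ref{lem:stable} applies.
\end{proof}

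\begin{Cor}\label{cor:main}
Let $X$ be a connected, hereditarily irregular projective scheme. For every pre-stability condition on $\Db(X)$, the skyscraper sheaves are semistable of the same phase. Every locally finite pre-stability condition is geometric.
\end{Cor}

\begin{proof}
Theorem \ref{thm:point} applies at every point. By Proposition \ref{prop:phase}, the phase of $\cO_x$ is constant on each irreducible component, and hence on $X$.
\end{proof}

\begin{Cor}\label{cor:fibers}
Let $f\colon Y\to X$ be a morphism of projective schemes with $X$ hereditarily irregular, and let $E\in\Db(Y)$ be supported on $f^{-1}(x)$. Then the HN factors of $E$, for any slicing, are supported on $f^{-1}(x)$.
\end{Cor}

\begin{proof}
Decomposing $E$ into direct summands, we may assume that $T=\Supp E$ is non-empty and connected. Let $A\to E\to B$ be obtained by cutting the HN filtration at some phase, and take $T'\subset W$ as in Theorem \ref{thm:tower}. Let $W\to\overline W\to X$ be the Stein factorization of the induced morphism to $X$. Both maps
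\[
H^1(\overline W,\Lambda)\to H^1(W,\Lambda)\to H^1(T',\Lambda)
\]
are injective. Their composition is zero, since $T'$ maps to a point of $\overline W$. So $\overline W$ is $1$-acyclic, and its image in $X$ is $\{x\}$. Thus every step $A$ of the HN filtration is supported on $f^{-1}(x)$, and so is every factor.
\end{proof}

\begin{Rem}\label{rem:lf}
Stability can fail without local finiteness; compare \cite[Example 5.6]{Bri07}. Let $C$ be an elliptic curve and let $\theta\in(-1,0)$ be irrational. Let $\cA$ be the tilt of $\Coh(C)$ at slope $\theta$. The function $\deg-\theta\operatorname{rk}$ is positive on the non-zero objects of $\cA$. So $\cP(1)=\cA$ and $Z=-\deg+\theta\operatorname{rk}$ define a pre-stability condition. The exact sequence $0\to\cO_C\to\cO_x\to\cO_C(-x)[1]\to0$ in $\cA$ shows that $\cO_x$ is not stable.
\end{Rem}

\section{Examples and the positive characteristic case}

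\subsection{Hereditarily irregular schemes}
Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups surjects onto $\Z$.

\begin{Prop}\label{prop:examples}
A projective scheme $X$ is hereditarily irregular in each of the following cases.
\begin{enumerate}
\item There is a morphism $X\to X'$ such that $X'$ and all fibers are hereditarily irregular. This holds in particular if $X$ is finite over a hereditarily irregular scheme.
\item $X$ is finite over an abelian variety.
\item $X$ is a curve none of whose irreducible components is rational.
\item $k=\C$, and $X$ is connected and aspherical with locally indicable fundamental group.
\item $k$ has characteristic $p>0$, and there is a torsor $Y\to X$ under a finite $p$-group with $Y$ hereditarily irregular.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $u\colon W\to X$ be a morphism from a $1$-acyclic scheme, which we may assume to be reduced.

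(a) The image of $W$ in $X'$ is a point. So $u$ factors through a fiber, and is constant.

(b) By (a), we may assume that $X$ is an abelian variety. If $u$ is not constant, there is a smooth projective curve $C\to W$ on which it is not constant. The induced homomorphism $\operatorname{Jac}(C)\to X$ is non-zero, and hence so is $H^1(X,\Z_\ell)\to H^1(C,\Z_\ell)$. But this map factors through $H^1(W,\Z_\ell)=0$.

(c) We may assume that $u$ is finite. If $W$ is a curve, then $H^1(W,\Z_\ell)$ surjects onto the first cohomology of its normalization. So the components of $W$ are rational, and so are their images, a contradiction.

(d) The image of the topological fundamental group of $W$ in that of $X$ is finitely generated and does not surject onto $\Z$, so it is trivial. Hence $u$ is null-homotopic. The pullback of an ample line bundle then has degree zero on every curve in $W$, so $u$ is constant.

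(e) Every non-trivial finite $p$-group surjects onto $\Z/p$. As $H^1(W,\Z/p)=0$, the pullback of the torsor to $W$ is trivial. So $u$ lifts to $Y$, and is constant.
\end{proof}

For instance, (a), (b) and (c) cover every smooth projective variety without rational curves whose Albanese fibers have dimension at most one.

\subsection{Varieties with trivial Albanese variety}
We combine Proposition \ref{prop:examples}(e) with the Godeaux--Serre construction \cite{Ser}, carried out inside an abelian variety.

\begin{Cor}\label{cor:charp}
Assume that $k$ has characteristic $p>0$. For every $n\geq2$ there is a connected, smooth, hereditarily irregular projective variety $X$ of dimension $n$ with $\omega_X$ ample and $\Alb(X)=0$. Every locally finite pre-stability condition on $\Db(X)$ is geometric.
\end{Cor}

\begin{proof}
Let $C$ be an elliptic curve, and let $J_0\cong C^{p-1}$ be the kernel of the sum map $C^p\to C$. The group $G=\Z/p$ acts on $J_0$ by cyclic permutation. Put $J=J_0^m$ with $m(p-1)>n$. The action on $J$ has finitely many fixed points. The sum of the elements of $G$ is zero as an endomorphism of $J$, so $H^1(J,\Q_\ell)^G=0$.

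Embed $J/G$ in a projective space, and let $X$ be a general linear section of dimension $n$. By Bertini's theorem, each of the successive hyperplane sections is smooth and avoids the images of the fixed points. The preimage $Y\subset J$ of $X$ is a $G$-torsor over $X$. Hence $X$ is hereditarily irregular by Proposition \ref{prop:examples}(b) and (e).

The variety $Y$ is obtained from $J$ by taking successive smooth ample divisors. By adjunction $\omega_Y$ is ample, and hence so is $\omega_X$. Since $n\geq2$, the weak Lefschetz theorem shows that $Y$ is connected and that $H^1(Y,\Q_\ell)=H^1(J,\Q_\ell)$. Thus $H^1(X,\Q_\ell)=H^1(J,\Q_\ell)^G=0$, which means that $\Alb(X)=0$. The last assertion is Corollary \ref{cor:main}.
\end{proof}

\begin{Ex}\label{ex:igusa}
The following threefold of Igusa \cite{Igu} shows how the answer depends on the characteristic. Let $C$ be an elliptic curve with a point $\tau$ of order two. The involutions
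\[
(z_1,z_2,z_3)\mapsto(z_1+\tau,-z_2,-z_3),\qquad (z_1,z_2,z_3)\mapsto(-z_1,z_2+\tau,-z_3+\tau)
\]
generate a free action of $(\Z/2)^2$ on $C^3$. The quotient $X$ has trivial canonical bundle and trivial Albanese variety. In characteristic $2$, it is hereditarily irregular by Proposition \ref{prop:examples}(e), so all of its locally finite pre-stability conditions are geometric.

Over $\C$, the sheaf $\cO_X$ is spherical. Let $\Phi$ be its spherical twist, so that $\Phi(\cO_X)=\cO_X[-2]$. The triangles
\[
\cO_X[-2j]\to\Phi^j(\cO_x)\to\Phi^{j+1}(\cO_x)
\]
show that $\Phi^3(\cO_x)$ has non-zero cohomology sheaves in degrees $-1$, $1$ and $3$. There is a numerical stability condition $\sigma$ on $X$ by \cite[Section 10]{BMS}. If $\sigma$ is geometric, then each $\sigma$-stable object has cohomology in at most three consecutive degrees \cite[Lemma 2.11]{FLZ}. So $\sigma$ and $\Phi^{-3}\sigma$ cannot both be geometric. In particular, in Theorem \ref{thm:main-1} it is not enough to assume that some finite \'etale cover of $X$ is hereditarily irregular.
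\end{Ex}

\section{Complex case}

\subsection{Tilting construction}
We now construct slicings for which a skyscraper sheaf is unstable. The model is the wall on a K3 surface at which $\cO_x$ has factors $\cO$ and $I_x[1]$, see \cite[Theorem 12.1]{Bri08}. Recall from \cite{HRS} that a torsion pair $(\cT,\cF)$ in the heart of a bounded t-structure gives a new such heart $\langle\cF[1],\cT\rangle$. The next proposition holds over any $k$.

\begin{Prop}\label{prop:tilt}
Let $Y$ be a projective scheme, $U\subset Y$ an open subscheme, and $f\colon U\to V$ a proper morphism to a scheme of finite type. Let $W=f^{-1}(v)$ be a scheme-theoretic fiber with
\[
\dim W>0,\qquad H^0(W,\cO_W)=k,\qquad H^1(W,\cO_W)=0.
\]
Then there is a slicing on $\Db(Y)$ such that, for every $y\in W$, the sheaf $\cO_y$ has the two HN factors $\cO_W$ and $I_y[1]$. Here $I_y\subset\cO_W$ is the ideal of $y$.
\end{Prop}

\begin{proof}
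For an object $F$ on $Y$, we abbreviate $f_*(F|_U)$ to $f_*F$, and similarly for $Rf_*$.

\emph{The first tilt.} Let $\cF\subset\Coh(Y)$ consist of the sheaves $F$ which satisfy $f_*F=0$ and have no non-zero subsheaf supported on $Y\setminus U$. Let $\cT$ consist of the sheaves without non-zero morphisms to objects of $\cF$. It is closed under quotients and extensions. As $\Coh(Y)$ is Noetherian, $(\cT,\cT^\perp)$ is a torsion pair.

We claim that $\cT^\perp=\cF$. One inclusion is clear, so let $F\in\cT^\perp$. Sheaves supported on $Y\setminus U$ lie in $\cT$, so $F$ has no non-zero subsheaf of this kind. Let $G\subset F$ be a coherent subsheaf extending the image of $f^*f_*F\to F|_U$. By adjunction, a morphism from $G$ to an object of $\cF$ vanishes on $U$, and hence vanishes. So $G\in\cT$, which forces $G=0$ and $f_*F=0$. This proves the claim.

Put $\cA:=\langle\cF[1],\cT\rangle$. We have $\cO_W\in\cT$ by adjunction, and $I_y\in\cF$ because $H^0(I_y)=0$. So $0\to\cO_W\to\cO_y\to I_y[1]\to0$ is exact in $\cA$.

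\emph{The object $\cO_W$ is simple in $\cA$.} A non-zero subobject is a sheaf $K\in\cT$ with a morphism $K\to\cO_W$ whose kernel $K'$ in $\Coh(Y)$ lies in $\cF$. The sheaf $K$ is not in $\cF$, and it has no non-zero subsheaf supported on $Y\setminus U$. Hence $f_*K\neq0$. Since $f_*K'=0$, the map $f_*K\to f_*\cO_W=\cO_v$ is an isomorphism. Its inverse is adjoint to a splitting $\cO_W=f^*\cO_v\to K|_U$, which extends by zero to $Y$ because $W$ is closed in $Y$. Therefore $K\cong K'\oplus\cO_W$, and $K'\in\cT\cap\cF$ is zero.

\emph{The second tilt.} For $E\in\cA$, the complex $Rf_*E$ has no cohomology in negative degrees. So $\Psi(E):=\cH^0(Rf_*E)$ defines a left exact functor $\cA\to\Coh(V)$. Let $\cS\subset\cA$ be the extension closure of $\cO_W$. Since $H^1(\cO_W)=0$, the functor $\Psi$ takes an object of $\cS$ of length $n$ to a sheaf of length $n$ supported at $v$. Hence the subobjects of a given $E\in\cA$ that lie in $\cS$ have bounded length. If $E_0\subset E$ is one of maximal length, then $\Hom(\cO_W,E/E_0)=0$, because $\cO_W$ is simple. Thus $(\cS,\cS^\perp)$ is a torsion pair in $\cA$.

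The assumptions on $W$ give $H^1(I_y)=0$, so $\Psi(I_y[1])=0$. A non-zero morphism $\cO_W\to I_y[1]$ would be injective in $\cA$, which is impossible since $\Psi(\cO_W)\neq0$. Hence $I_y[1]\in\cS^\perp$. Consider the slicing with $\cP(0)=\langle\cS^\perp[1],\cS\rangle$. Then $\cO_W\in\cP(0)$ and $I_y[1]\in\cP(-1)$, and both objects are non-zero.
\end{proof}

\subsection{Necessity of the hypothesis}\label{sec:necessity}
From now on $k=\C$.

\begin{Lem}\label{lem:seminormal}
If $X$ is not hereditarily irregular, then there is a finite morphism $W\to X$ with $\dim W>0$, $H^0(W,\cO_W)=\C$ and $H^1(W,\cO_W)=0$.
\end{Lem}

\begin{proof}
There is a finite morphism $W\to X$ with $W$ connected and reduced, $\dim W>0$ and $b_1(W)=0$. Seminormalization is a finite homeomorphism, so we may assume that $W$ is seminormal. The Du Bois complex $\underline\Omega^0_W$ has no cohomology in negative degrees, and $\cH^0(\underline\Omega^0_W)=\cO_W$ for seminormal $W$ \cite[Proposition 5.2]{Sai}. So $H^1(W,\cO_W)$ injects into $H^1(W,\underline\Omega^0_W)$. The latter is a quotient of $H^1(W,\C)=0$ by \cite[Th\'eor\`eme 4.5]{DB}.
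\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-3}]
Condition (a) implies (b) by Proposition \ref{prop:examples}(a) and Theorem \ref{thm:point}. It implies (c) by Corollary \ref{cor:fibers}.

Suppose that (a) fails, and take $W\to X$ as in Lemma \ref{lem:seminormal}. Apply Proposition \ref{prop:tilt} with $Y=U=W$ and $V$ a point. The sheaves $\cO_y$ are not semistable, and their HN factor $\cO_W$ is not supported on a fiber over $X$. So (b) and (c) fail.

Suppose in addition that $X$ is smooth. An embedding $W\subset\mathbf P^N$ gives a closed embedding of $W$ into $P:=X\times\mathbf P^N$. Choose a very ample line bundle $L$ on $P$ and a section $s_0$ of some $L^{\oplus r}$ whose zero scheme is $W$. Let $V$ be the projective space of lines in $H^0(P,L^{\oplus r})$, and put
\[
Y:=\{(z,[s])\in P\times V\mid s(z)=0\}.
\]
This is a projective bundle over $P$, so it is smooth. The scheme-theoretic fiber of $Y\to V$ over $[s_0]$ is $W$. Proposition \ref{prop:tilt} gives a slicing on $\Db(Y)$ for which $\cO_W$ is an HN factor of a skyscraper sheaf. So (c) fails for $Y\to X$.
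\end{proof}

\subsection{General points}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main-4}]
Consider smooth projective morphisms $f\colon U\to V$ with connected fibers, from a dense open subset $U\subset X$ onto a smooth variety, with the following property:
\begin{itemize}
\item[$(*)$] if the image of a morphism from a $1$-acyclic scheme to $X$ meets $U$, then it is contained in a fiber of $f$.
\end{itemize}
The morphism from $X$ to a point is an example. Choose one whose fibers have the smallest possible dimension.

We claim that its fibers $F$ satisfy $H^1(F,\cO_F)=0$. The dimension of this group does not depend on $F$; suppose that it is positive. There is a relative Albanese morphism $U\to\Alb(U/V)$ over $V$, which restricts to the Albanese morphism on each fiber \cite[Th\'eor\`eme 3.3]{FGA}. Let $f'\colon U\to V'$ be the first map in its Stein factorization. Its general fiber has smaller dimension than $F$. By $(*)$ and Proposition \ref{prop:examples}(b), the image of a $1$-acyclic scheme which meets $U$ is contained in a fiber of $f'$. Restrict $f'$ to a dense smooth open subset of $V'$ over which it is smooth. The result satisfies $(*)$, contrary to the choice of $f$.

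If $\dim F>0$, then (a) holds by Proposition \ref{prop:tilt}. If $\dim F=0$, then $(*)$ says that the hypothesis of Theorem \ref{thm:point} holds at every point of $U$. A smooth connected projective variety of irregularity zero is $1$-acyclic, so no such subvariety of positive dimension meets $U$. The rest of (b) follows from Theorem \ref{thm:point} and Proposition \ref{prop:phase}.
\end{proof}

\subsection{Further questions}\label{sec:questions}
For a single variety, hereditary irregularity is not necessary for all numerical stability conditions with full support to be geometric: the surfaces of \cite[Theorem C]{DV} may contain singular rational curves. In the other direction, Proposition \ref{prop:tilt} shows that the following question cannot be answered positively by an argument about slicings alone.

\begin{Ques}
Is there a connected smooth complex projective variety $X$ of positive dimension with $H^1(X,\cO_X)=0$ on which every numerical stability condition is geometric?
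\end{Ques}

The Beauville-type surfaces studied in \cite{Del,DHL} are natural candidates. Example \ref{ex:igusa} shows that an \'etale cover with finite Albanese morphism does not suffice in dimension three.

\begin{Ques}
Does Theorem \ref{thm:main-3} hold in positive characteristic?
\end{Ques}

The only missing step is Lemma \ref{lem:seminormal}. In characteristic $p$, a smooth $1$-acyclic variety $W$ may have non-zero classes in $H^1(W,\cO_W)$ on which the Frobenius acts nilpotently.

\end{document}
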